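# Translative coverings by half-convex disks and by disks close to a triangle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bambah and Rogers conjectured that the translative and lattice covering densities of every convex disk are equal. This was known for centrally symmetric disks and for quarter-convex disks, which are the regions under monotone concave functions. We prove it for the region under an arbitrary concave function. We also prove it for every convex disk sufficiently close to a triangle or to a Reuleaux triangle. In particular, the conjecture holds on a non-empty open set of convex disks.

## 1. Introduction

A *convex disk* is a compact convex set $K\subset\mathbb R^2$ with interior points. Its area is $|K|$. Let $\vartheta_T(K)$ be the least lower density of a covering of the plane by translates of $K$, and let $\vartheta_L(K)$ be the least density of a lattice covering. Both are affine invariants, and $\vartheta_T\le\vartheta_L$. Bambah and Rogers conjectured that equality always holds (see [3]).

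**Previous results.** Equality was proved

- by L. Fejes Tóth [6] for centrally symmetric disks;
- by Januszewski [7] for triangles, for which Fáry [5] had shown $\vartheta_L=3/2$;
- by Sriamorn and Xue [10] for *quarter-convex* disks. These are the affine images of the sets $\{0\le x\le1,\ 0\le y\le f(x)\}$ with $f$ concave and **non-increasing**.

The last class contains all convex quadrilaterals, whose densities were computed in [9]. To my knowledge, [10] is the strongest previous result for non-symmetric disks.

**New results.** Call a convex disk *half-convex* if it is an affine image of $\{0\le x\le1,\ 0\le y\le f(x)\}$ for an **arbitrary** continuous concave $f\ge0$. Placing the origin below a highest point and rescaling, we may write it as

$$K=\{(x,y):0\le y\le1,\ -\ell(y)\le x\le r(y)\},\tag{1}$$

where $\ell,r:[0,1]\to[0,\infty)$ are continuous, concave and non-increasing. Quarter-convex disks are the case $\ell\equiv0$. Put

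$$\Phi(h,k)=h\ell(h)+kr(k)+h\,r(h+k)+k\,\ell(h+k),\qquad A=\max_{h,k\ge0,\ h+k\le1}\Phi(h,k).$$

**Theorem 1.** *Every half-convex disk satisfies $\vartheta_T=\vartheta_L$. For the disk (1), the common value is $|K|/A$.*

New cases include the half-disk, all smaller circular segments, and all parabolic segments. The theorem also covers every convex polygon with two consecutive angles of sum at most $\pi$. For the half-disk, $\Phi$ is concave and is largest at $h^2=k^2=(5-\sqrt{13})/8$, so $\vartheta_T\approx1.2894$.

All the classes mentioned so far are nowhere dense in the Hausdorff metric. The second theorem needs no symmetry of $K$ and no boundary segment.

**Theorem 2.** *Let $K_0$ be a triangle, a Reuleaux triangle, or an oval $\{z\in\mathbb C:|z|\le2,\ |z|^2\le1+c\operatorname{Im}z^3\}$ with $c>0$ sufficiently small. Then $\vartheta_T(K)=\vartheta_L(K)$ for every convex disk $K$ in some Hausdorff neighbourhood of $K_0$. For the Reuleaux triangle itself,*

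$$\vartheta_T=\vartheta_L=\Big(\frac{\pi}{\sqrt3}-1\Big)\frac{7+\sqrt{33}}8\approx1.2964 .$$

Thus there is an absolute $\varepsilon>0$ such that the conjecture holds whenever $\Delta\subset K\subset(1+\varepsilon)\Delta$ for a triangle $\Delta$ with centroid $0$. We do not compute $\varepsilon$, and we do not settle the conjecture for all convex disks.

The proof of Theorem 1 starts with a tiling by stair polygons, an idea taken from [10]. Here each tile has two staircases, and their steps are coupled to those of other tiles. The main new ingredient, Proposition 6, controls this coupling. The proof of Theorem 2 corrects the area of each Delaunay triangle by terms that cancel across edges.

## 2. Two standard reductions

A set *fits* in $K$ if some translate of it lies in $K$. The first lemma is a form of Fáry's construction [5].

**Lemma 3.** *If a non-degenerate triangle $T$ and its reflection $-T$ both fit in $K$, then $\vartheta_L(K)\le|K|/(2|T|)$.*

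*Proof.* The edge vectors of $T$ generate a lattice $\Lambda$ of determinant $2|T|$. Triangulate the plane by translates of $\pm T$ with vertices in $\Lambda$. For each vertex, edge or triangle $\sigma$, the sets $K+v$, with $v$ a vertex of $\sigma$, have a common point $w_\sigma$.

Map the barycentre of $\sigma$ to $w_\sigma$ and extend affinely over the barycentric subdivision. This map is continuous and at bounded distance from the identity, so it is surjective. By convexity, each triangle of the subdivision is mapped into some $K+v$. Hence $K+\Lambda$ covers the plane. ∎

**Lemma 4.** *Let $a>0$. Suppose that, for all large $n$, every covering $K+X$ in which $X$ is a union of $N$ cosets of $n\mathbb Z^2$ satisfies $n^2\le Na$. Then $\vartheta_T(K)\ge|K|/a$.*

*Proof.* Take any covering by translates of $K$. Each axis-parallel square of side $n$ meets at least $n^2/a$ of them, since those translates can be repeated periodically. A given translate meets the square for a set of positions of measure at most $(n+\operatorname{diam}K)^2$. Average over the positions of the square in a large disk, and then let $n\to\infty$. ∎

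## 3. Half-convex disks and stackings

Let $K$ be given by (1). Choose $(h,k)$ with $\Phi(h,k)=A$, put $H=h+k$, and set

$$u=(r(H)+\ell(h),\,k),\qquad v=(\ell(H)+r(k),\,-h),\qquad T=\operatorname{conv}\{0,u,v\}.$$

Then $2|T|=A$. The triangles $(-\ell(h),h)+T$ and $(r(k),k)-T$ both lie in $K$: each has one vertex on the left boundary, one on the right boundary, and one on the base. Lemma 3 gives

$$\vartheta_L(K)\le|K|/A.\tag{2}$$

For the lower bound, consider $2N$ *blocks* with non-negative heights $h_1,\dots,h_N,k_1,\dots,k_N$. A *right stacking* arranges them in $N$ columns. The $i$-th column has $k_i$ at the bottom, and the $h$-blocks are distributed above the $k$-blocks in any way, each being used once. Its value is

$$V_r=\sum_{\text{all blocks}}(\text{height of the block})\cdot r(\text{level of its top}).$$

A *left stacking* has the $h$-blocks at the bottoms and the $k$-blocks above them. Its value $V_\ell$ is defined in the same way, with $\ell$ in place of $r$.

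**Proposition 5.** *Let $K+X$ be a covering, where $X$ is a union of $N$ cosets of $n\mathbb Z^2$ and $n>\operatorname{diam}K$. Then some system of $2N'$ blocks, with $N'\le N$, has a right and a left stacking with columns of height at most $1$ and $n^2\le V_r+V_\ell$.*

**Proposition 6.** *Any right and left stackings of the same $2N$ blocks, with columns of height at most $1$, satisfy $V_r+V_\ell\le NA$.*

Theorem 1 follows from these propositions, Lemma 4 and (2). We prove Proposition 6 in Section 4.

*Proof of Proposition 5.* Write $K_i=K+(x_i,y_i)$, and let $f_i$ be the concave function whose graph is the upper boundary of $K_i$. Insert the translates in order of increasing $y_i$. Break ties by a fixed order of the cosets, inserting simultaneously the translates that differ by multiples of $(n,0)$.

At any stage, the *owner* of $x\in\mathbb R$ is the inserted translate for which $f_i(x)$ is defined and largest. Ties go to the larger $x_i$. Since $K+X$ is a locally finite covering, owners exist, and a bounded set has only finitely many owners.

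*If $x<x'$ have different owners $i$ and $j$, then $x_i<x_j$.* Suppose instead that $x_j\le x_i$. Then $f_i$ and $f_j$ are both defined on $[x,x']$, and $f_i-f_j$ is non-decreasing there by concavity. It is $\ge0$ at $x$ and $\le0$ at $x'$, so it vanishes. The tie rule at $x'$ gives $x_i=x_j$. Then $y_i=y_j$, a contradiction.

Consequently each translate owns an interval, possibly empty. Discard the degenerate intervals and take the closures of the others. These tile the line, and we call their endpoints *walls*.

When a new translate $j$ acquires a non-degenerate interval $J$, each old interval is unchanged, swallowed, or shortened from its ends. It cannot be split in two. At this moment we terminate all old walls in $J$, including any at its endpoints. We start two new walls at the endpoints of $J$, called the *left wall* and the *right wall* of $j$.

Regard the insertion height as time. Let $h_j$ and $k_j$ be the lifetimes of the left and right wall of $j$; they may be zero. Ignore translates that acquire no non-degenerate interval. Let $N'$ be the number of remaining cosets.

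Follow the right endpoint of the interval of $i$ until that interval disappears. At first it is the right wall of $i$. Afterwards it runs through left walls of later translates, each for its whole lifetime. Every left wall occurs in exactly one such sequence, namely that of the interval adjacent to it on the left. Modulo $n\mathbb Z^2$, these sequences are therefore the columns of a right stacking. In the same way, the left endpoints give a left stacking of the same blocks.

Let $S_i$ be the set of points $(x,t)$ such that $i$ owns $x$ once all translates with $y_j\le t$ have been inserted. The sets $S_i$ partition the plane periodically. Moreover $S_i\subset K_i$: a point $(x,t)\in S_i$ lies in some $K_j$, which is already inserted, so $y_i\le t\le f_j(x)\le f_i(x)$.

It follows that all columns have height at most $1$. Also, consider a wall of positive lifetime on the right boundary of $S_i$, ending at time $y_i+y$. Its abscissa is at most $x_i+r(y)$. On the left boundary the corresponding bound is $x_i-\ell(y)$ from below. Integrating horizontal widths, we see that $|S_i|$ is at most the sum of the values of its two columns. Summing over one period gives $n^2\le V_r+V_\ell$. ∎

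## 4. Proof of the stacking inequality

In the spirit of Kantorovich duality, we construct functions $\alpha,\beta$ such that

$$V_\ell\le\sum_i\big(\alpha(h_i)+\beta(k_i)\big),\qquad V_r\le NA-\sum_i\big(\alpha(h_i)+\beta(k_i)\big).\tag{3}$$

The problem is invariant under the *mirror symmetry* that interchanges $r$ with $\ell$ and $h$ with $k$.

### 4.1. Smoothing

It suffices to treat functions satisfying

$$r,\ell\in C^2[0,\infty),\qquad r',\ell',r'',\ell''<0,\qquad r(0)+\ell(0)>0,\tag{4}$$

with $A$ now denoting the maximum of $\Phi$ over all $h,k\ge0$.

To see this, approximate $r$ on $[0,1]$ by a minimum of finitely many non-increasing affine functions $a_j$, one of which is $r(0)+m(1-y)$. Replace the minimum by $-s^{-1}\log\sum_je^{-sa_j}$ with $s$ large, and subtract $(y+y^2)/m$. Do the same for $\ell$. This gives $r_m,\ell_m$ satisfying (4), which converge uniformly to $r,\ell$ on $[0,1]$ and tend to $-\infty$ at each $y>1$.

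The values of the given stackings converge. For each $\varepsilon>0$, eventually $\Phi_m<0$ on $\{h+k\ge1+\varepsilon\}$. Also $\limsup r_m(y_m)\le r(y)$ whenever $y_m\to y\le1$, and likewise for $\ell$. Hence $\limsup_m\max\Phi_m\le A$. We assume (4) from now on.

### 4.2. From two blocks to arbitrary columns

For $y\le z$, put $\delta(y,z)=-(z-y)r'(z)$. The following lemma takes the place of the Dowker-type concavity [4] used in [10].

**Lemma 7.** *Let $U(y)=U(0)+\int_0^yZ$ attain its maximum on $[0,\infty)$ at $y_0$, and let $a$ be a real function. Suppose that*

$$Z(y)\ge Z(z)+\delta(y,z)\quad(0\le y<z\le y_0),\qquad U(k)+h\,r(k+h)\le a(h)\quad(h,k\ge0).$$

*Then every right stacking satisfies $V_r\le\sum_i\big(k_ir(k_i)-U(k_i)+a(h_i)\big)$.*

*Proof.* Let $\mu=U(y_0)$ and $\bar U(y)=U(\min(y,y_0))$, so that $U\le\bar U\le\mu$. We claim that

$$\bar U(y)+h\,r(y+h)-\bar U(y+h)\le a(h)-\mu\qquad(y,h\ge0).\tag{5}$$

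If $y\le y_0\le y+h$, this is the second hypothesis. If $y\ge y_0$, the left side is at most $h\,r(y_0+h)\le a(h)-\mu$. On $0\le y\le y_0-h$, the left side has derivative $Z(y)-Z(y+h)-\delta(y,y+h)\ge0$ almost everywhere. It is therefore at most its value at $y=y_0-h$, which was treated first.

Sum (5) over the $h$-blocks of the $i$-th column, with $y$ the level of the bottom of each block. The terms $\bar U$ telescope, so these blocks have total value at most $\mu-U(k_i)+\sum(a(h)-\mu)$. There are $N$ columns and $N$ blocks of type $h$. The terms $\mu$ therefore cancel when we sum over the columns. ∎

### 4.3. Comparing two points

For a point $P=(h,k)$ of the quadrant, write $H=h+k$ and

$$E(P)=-h\,r'(H),\qquad F(P)=r(k)+kr'(k)+\ell(H)+k\ell'(H).$$

Let $E^*,F^*$ be the mirror images of these functions. The partial derivatives of $\Phi$ are $\Phi_k=F-E$ and $\Phi_h=F^*-E^*$.

**Lemma 8.** *Let $P_1,P_2$ be points with $k_1<k_2$.*

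*(a) If $H_1\ge H_2$, then $E(P_1)\ge E(P_2)+\delta(k_1,k_2)$.*

*(b) If $H_1\le H_2$, then $F(P_1)\ge F(P_2)+\delta(k_1,k_2)$.*

*(c) If $H_1\ge H_2$ and $\Phi_h(P_1)\ge\Phi_h(P_2)$, then $r'>\ell'$ on $[H_2,H_1]$.*

*Proof.* (a) We have $E(P_1)\ge-(H_2-k_1)r'(H_2)=E(P_2)-(k_2-k_1)r'(H_2)$. Now use $H_2\ge k_2$.

(b) We have $F(P_1)-F(P_2)\ge k_1r'(k_1)-k_2r'(k_2)\ge\delta(k_1,k_2)$.

(c) Here $h_1-h_2\ge k_2-k_1>0$. Write

$$\Phi_h=\big[\ell(h)+h\ell'(h)+r(H)\big]+\big[h\,r'(H)+k\,\ell'(H)\big].$$

The first bracket is strictly smaller at $P_1$ than at $P_2$, so the second is strictly larger. For $y\in[H_2,H_1]$, monotonicity of $r'$ and $\ell'$ gives $h_1r'(y)+k_1\ell'(y)>h_2r'(y)+k_2\ell'(y)$. Hence

$$(h_1-h_2)r'(y)>(k_2-k_1)\ell'(y)\ge(h_1-h_2)\ell'(y).\qquad∎$$

### 4.4. A curve of partial maxima

By (4), $\Phi_{hh}<0$, $\Phi_{hk}<0$ and $\Phi_h(0,0)>0$, while $\Phi_h\to-\infty$ along both axes. So $\{\Phi_h=0\}$ is a continuous, strictly decreasing curve joining a point $(\bar h,0)$ to a point $(0,\bar k)$. Write it as $h=\eta(k)$ or as $k=\kappa(h)$, and extend $\eta$ and $\kappa$ by zero. Put

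$$P(k)=(\eta(k),k),\qquad\phi(k)=\Phi(P(k))=\max_{h\ge0}\Phi(h,k)\le A.$$

Write $H(k),E(k),F(k)$ for the values at $P(k)$. Then $\phi'=F-E$. Since $\Phi_h(P(k))$ is non-increasing, the hypothesis on $\Phi_h$ in Lemma 8(c) holds for any two points $P(k_1),P(k_2)$ with $k_1<k_2$.

For $h>0$ we have $(\Phi_k-\Phi_h)(h,0)=r(0)-r(h)-h\ell'(h)>0$. Together with its mirror image, this shows that $\phi'(0)>0$ and that $\phi'(k)<0$ for $k\ge\bar k$. Let $k_-\le k_+$ be the first and last zeros of $\phi'$, and put $I=[k_-,k_+]$ and $H_\pm=H(k_\pm)$.

The points $P(k_\pm)$ are the two extreme critical points of $\Phi$, and the mirror symmetry interchanges their roles. **We may therefore assume**

$$H_-\le H_+,\qquad\ell'\ge r'\ \text{ on }[H_-,H_+].\tag{6}$$

Indeed, if $k_-=k_+$, we choose the orientation in which $\ell'(H_-)\ge r'(H_-)$. Otherwise we choose the orientation in which $H_-\le H_+$, and apply the mirror image of Lemma 8(c) to $P_1=P(k_+)$ and $P_2=P(k_-)$.

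Let $s\in I$. Then $H(s)\in[H_-,H_+]$, since otherwise Lemma 8(c), applied to the pair $k_-<s$ or $s<k_+$, contradicts (6). Thus $\ell'\ge r'$ at $H(s)$. A second application of Lemma 8(c) gives

$$H(t)<H(s)\ \text{ for }t<s,\qquad H(s)<H(t)\ \text{ for }t>s\qquad(s\in I).\tag{7}$$

### 4.5. The function $U$

Put $B(k)=\int_k^\infty E(t)\,dt$, which is finite because $E(t)=0$ for $t\ge\bar k$. Put $u=\phi-B$, so that $u'=F$.

**Lemma 9.** *There is a function $U=U(0)+\int_0^{\,\cdot} Z$ that attains its maximum on $[0,\infty)$ and satisfies*

$$u\le U\le A-B,\qquad Z(y)\ge Z(z)+\delta(y,z)\quad(0\le y<z).$$

*Proof.* On $I$ put $m=M=F$. Outside $I$ put $m=\min(E,F)$ and $M=\max(E,F)$. Then

$$M(y)\ge m(z)+\delta(y,z)\qquad(y<z).$$

If $y$ or $z$ lies in $I$, this follows from (7) and Lemma 8(b). Otherwise it follows from whichever of Lemma 8(a) and 8(b) applies. Therefore

$$Z(y)=\sup_{t\ge y}\big(m(t)+\delta(y,t)\big)$$

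satisfies $m\le Z\le M$. For $y<z\le t$ we have $\delta(y,t)\ge\delta(y,z)+\delta(z,t)$, and hence $Z(y)\ge Z(z)+\delta(y,z)$.

Define $U(k)=u(k_-)+\int_{k_-}^kZ$. On $I$ we have $U=u$ and $U+B=\phi\le A$. To the left of $I$ we have $\phi'>0$, so $E\le Z\le F$. To the right of $I$ we have $F\le Z\le E$. Thus, as $k$ moves away from $I$ in either direction, $U-u$ does not decrease and $U+B$ does not increase. This proves $u\le U\le A-B$.

Finally, $Z\le E=0$ on $[\bar k,\infty)$, so $U$ attains its maximum. ∎

### 4.6. Conclusion

Put $\beta(k)=u(k)-kr(k)$, so that $\beta'(k)=\ell(H(k))+k\ell'(H(k))$. Define

$$\alpha(h)=\max_{k\ge0}\big[h\ell(h)+k\ell(h+k)-\beta(k)\big],\qquad\alpha_1(h)=\max_{k\ge0}\big[h\,r(h+k)-B(k)\big].$$

The $k$-derivative of each bracket has the form $G(h,k)-G(\eta(k),k)$. In the first case $G=\ell(h+k)+k\ell'(h+k)$, and in the second $G=h\,r'(h+k)$. Both functions $G$ are strictly decreasing in $h$, so both derivatives have the sign of $\eta(k)-h$. Hence both maxima are attained at $k=\kappa(h)$, and

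$$\alpha(h)+\alpha_1(h)=\Phi(h,\kappa(h))-\phi(\kappa(h))\le0.$$

*The right stacking.* By Lemma 9,

$$U(k)+h\,r(k+h)\le A+\alpha_1(h)\le A-\alpha(h),\qquad kr(k)-U(k)\le-\beta(k).$$

Lemma 7 now gives the second inequality in (3).

*The left stacking.* Put $W(h)=h\ell(h)-\alpha(h)$. By the definition of $\alpha$,

$$W(h)+k\,\ell(h+k)\le\beta(k).$$

Since the maximizer $\kappa(h)$ is continuous, we may differentiate the maximum defining $\alpha$. This gives

$$W'(h)=-\kappa(h)\,\ell'(h+\kappa(h))=E^*(h,\kappa(h)).$$

This is non-negative and vanishes for $h\ge\bar h$, so $W$ attains its maximum at $\bar h$.

For $h\le\bar h$ we have $\Phi_h=0$ at $(h,\kappa(h))$, so $W'=E^*=F^*$ there. The mirror images of Lemma 8(a) and 8(b) therefore give, for either order of the two values of $H$,

$$W'(y)\ge W'(z)-(z-y)\ell'(z)\qquad(0\le y<z\le\bar h).$$

The mirror image of Lemma 7 gives the first inequality in (3). This proves Proposition 6, and with it Theorem 1. ∎

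## 5. An open set of disks

### 5.1. Edge sums

Identify $\mathbb R^2$ with $\mathbb C$ and let $\omega=e^{2\pi i/3}$. Up to translation, a labelled triangle, possibly degenerate, has vertices $v_j=\omega^jp+\omega^{-j}q$ ($j\in\mathbb Z/3$) for a unique $x=(p,q)\in\mathbb C^2$. Its signed area is $\frac{3\sqrt3}4Q(x)$, where

$$Q(x)=|p|^2-|q|^2.$$

Its edge vectors are

$$e_j(x)=v_{j+2}-v_{j+1}=-i\sqrt3\,\omega^j(p-\omega^jq).$$

Cyclic relabelling is the map $(p,q)\mapsto(\omega p,\omega^{-1}q)$.

Let $\mathcal T(K)$ be the set of those $x$ whose triangle fits in $K$. It is a convex body in $\mathbb R^4$ with $0$ in its interior, and it depends continuously on $K$. Put $\mathcal T^+(K)=\mathcal T(K)\cap\{Q\ge0\}$.

An *edge sum* is a function $\mathcal N(x)=\sum_j\psi(e_j(x))$, where $\psi:\mathbb C\to\mathbb R$ is continuous and odd. Edge sums are odd and invariant under cyclic relabelling. If $\varphi$ is continuous and odd and $\varphi(\omega z)=\varphi(z)$, then

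$$[\varphi](p,q)=\tfrac13\sum_j\varphi(p-\omega^jq)$$

is an edge sum.

**Lemma 10.** *Suppose that $\pm x^*\in\mathcal T(K)$, that $Q(x^*)>0$, and that $Q\le Q(x^*)+\mathcal N$ on $\mathcal T^+(K)$ for some edge sum $\mathcal N$. Then*

$$\vartheta_T(K)=\vartheta_L(K)=\frac{2|K|}{3\sqrt3\,Q(x^*)}.$$

*Proof.* The upper bound is Lemma 3. For the lower bound we triangulate, as in [2]. Let $K+X$ be a periodic covering as in Lemma 4. Then $Y=-X$ meets every translate of $K$. Fix $\varepsilon>0$. By compactness, there is a smooth strictly convex disk $C\supset K$ such that $Q\le Q(x^*)+\varepsilon+\mathcal N$ on $\mathcal T^+(C)$.

We use the standard Delaunay subdivision of $Y$ with respect to $C$ (see [1]). Its cells are the two-dimensional polygons $\operatorname{conv}(Y\cap C')$, where $C'$ is a positive homothet of $C$ with no point of $Y$ in its interior. They tile the plane edge to edge, for the following two reasons.

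- The boundaries of two distinct homothets meet in at most two points. So two cells meet at most in a common vertex or edge.
- The homothets whose boundaries pass through two given points sweep out monotonically each open half-plane bounded by the line through those points. So each edge has a cell on both sides.

Every such $C'$ has ratio at most $1$, since otherwise its interior would contain a translate of $K$. So all cells fit in $C$.

Triangulate the cells periodically by diagonals, and label each triangle counterclockwise. Counting angles shows that there are at most $2N$ triangles per period. Each edge occurs once in each direction, so the values of $\mathcal N$ sum to zero. Hence $n^2\le2N\cdot\frac{3\sqrt3}4(Q(x^*)+\varepsilon)$. Let $\varepsilon\to0$ and apply Lemma 4. ∎

### 5.2. A criterion that survives perturbation

For constants $c>b\ge0$, put

$$\varphi_0(z)=\big(c+b(|z|^2-1)\big)\operatorname{Im}z^3,\qquad g(z)=1-|z|^2+\varphi_0(z).$$

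**Proposition 11.** *Let $K_0$ be a convex disk with $\omega K_0=K_0$. Assume that*

*(i) $1$ and $-1$ are boundary points of $K_0$, each with a unique supporting line;*

*(ii) $g\ge0$ on $K_0$;*

*(iii) for some $\sigma>0$, we have $[\varphi_0](p,q)-\varphi_0(p)+|q|^2\ge\sigma|q|^2$ on $\mathcal T^+(K_0)$.*

*Then $\vartheta_T(K_0)=2|K_0|/(3\sqrt3)$, and $\vartheta_T(K)=\vartheta_L(K)$ for all $K$ in a neighbourhood of $K_0$.*

*Proof.* The translated vertices $v_j+\tau$ lie in $K_0$ exactly when the points

$$\omega^{-j}(v_j+\tau)=p+\omega^jq+\omega^{-j}\tau\tag{8}$$

do. Averaging (8) shows that $p\in K_0$ whenever $(p,q)\in\mathcal T(K_0)$. By (ii) and (iii),

$$1-Q+[\varphi_0]\ge g(p)+\sigma|q|^2\ge0\quad\text{on }\mathcal T^+(K_0).\tag{9}$$

Lemma 10, with $x^*=x_0:=(1,0)$, gives the value of $\vartheta_T(K_0)$. We treat nearby disks in four steps.

**Step 1: a strict inequality.** We construct a smooth edge sum $\mathcal N$ such that $D=1-Q+\mathcal N$ has the following properties.

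(A) On $\mathcal T^+(K_0)$ we have $D\ge0$, with equality only at $\pm x_0$ and their cyclic relabellings.

(B) At $\pm x_0$, the differential $dD$ equals that of $g(p)$, and the Hessian of $D$ is positive definite on the kernel of $dD$.

Put $\tilde g(z)=g(-z)$ and $\chi=\tilde g^2-g^2=4(|z|^2-1)\varphi_0$. For $\lambda\ge0$, let $D_\lambda=1-Q+[\varphi_0+\lambda\chi]$. For any real polynomial $\varphi$, Taylor's formula gives

$$[\varphi](p,q)=\varphi(p)+\tfrac14\Delta\varphi(p)|q|^2+O(|q|^3).$$

Together with (9), this shows that for a small $\lambda_0>0$,

$$D_{\lambda_0}\ge\tfrac12g(p)+\lambda_0\tilde g(p)^2+\tfrac\sigma2|q|^2\quad\text{on }\mathcal T^+(K_0).$$

The right side vanishes only when $q=0$ and $p^6=1$. So $D_{\lambda_0}$ satisfies (A).

Both $\varphi_0$ and $\chi$ change sign under complex conjugation, so their Laplacians vanish at $\pm1$. Let $d$ be the distance from $x$ to $\{\pm x_0\}$. Uniformly for bounded $\lambda$,

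$$D_\lambda=g(p)+\lambda\big(\tilde g(p)^2-g(p)^2\big)+|q|^2+O(d^3).\tag{10}$$

The gradients of $g$ and $\tilde g$ at $1$ are $(-2,3c)$ and $(-2,-3c)$. They are linearly independent, and the same is true at $-1$. So $D_{\lambda_1}$ satisfies (B) for a large $\lambda_1>\lambda_0$.

This independence, (10) and $g(p)\ge0$ also give small constants $\gamma,d_0>0$ such that

$$D_\lambda\ge\gamma d^2\quad\text{on }\mathcal T(K_0)\cap\{d\le d_0\},\quad\text{for all }\lambda\in[\lambda_0,\lambda_1].\tag{11}$$

We now interpolate with a logarithmic cutoff. Given a small $\varepsilon>0$, choose a smooth function $\zeta:[0,\infty)\to[\lambda_0,\lambda_1]$ that equals $\lambda_1$ near $0$, equals $\lambda_0$ on $[\varepsilon,\infty)$, and satisfies $|t\zeta'(t)|\le\varepsilon$. This is possible because $\int_0^\varepsilon dt/t=\infty$. Let $t(z)$ be the distance from $z$ to the nearest sixth root of unity, and set

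$$\mathcal N=\big[\varphi_0+(\zeta\circ t)\,\chi\big].$$

Near $\pm x_0$ we have $D=D_{\lambda_1}$, which gives (B).

To prove (A), note that $\chi=O(t^2)$ near the sixth roots of unity. Hence $D-D_{\lambda_0}=O(\varepsilon^2)$ uniformly. For small $\varepsilon$, this gives $D>0$ on $\mathcal T^+(K_0)$ outside the $d_0$-balls around the six zeros.

For $0<d\le d_0$, the three points $p-\omega^jq$ have $t\le2d$, and

$$|\zeta(t)-\zeta(d)|\,t^2\le\varepsilon\,t^2|\log(t/d)|=O(\varepsilon d^2).$$

Thus $D=D_{\zeta(d)}+O(\varepsilon d^2)$. By (11), this is positive on $\mathcal T(K_0)$ for small $\varepsilon$. Invariance under relabelling completes the proof of (A).

**Step 2: the normals at $x_0$.** Let $-2L_1$ and $-2L_2$ be the differentials of $g(p)$ and $\tilde g(p)$ at $x_0$. They are linearly independent. By (B), applied to $D(x)$ and to $D(-x)=1-Q(x)-\mathcal N(x)$,

$$dQ(x_0)=L_1+L_2,\qquad d\mathcal N(x_0)=L_2-L_1.$$

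Also $\mathcal N(x_0)=0$.

*Every outer normal functional of $\mathcal T(K_0)$ at $x_0$ is a non-negative multiple of $L_1$.* Indeed, by (i) and (ii), $L_1(p,q)=\operatorname{Re}(\bar\nu p)$, where $\nu$ is an outer normal of $K_0$ at $1$. Let $\xi=(p',q')$ satisfy $L_1(\xi)<0$, and choose $\tau$ with $\bar\nu\tau=-\overline{\bar\nu q'}$. Then each vector $p'+\omega^jq'+\omega^{-j}\tau$ has scalar product $L_1(\xi)<0$ with $\nu$. By (i) and (8), $x_0+s\xi\in\mathcal T(K_0)$ for small $s>0$. This proves the claim.

In the same way, every outer normal of $-\mathcal T(K_0)$ at $x_0$ is a non-negative multiple of $L_2$.

**Step 3: the optimal lattices of nearby disks.** Let $K_n\to K_0$. It suffices to prove $\vartheta_T(K_n)=\vartheta_L(K_n)$ for large $n$.

Let $x_n$ maximize $Q$ on $\mathcal T(K_n)\cap-\mathcal T(K_n)$. Any limit point $x$ satisfies $Q(x)\ge1$ and $\pm x\in\mathcal T^+(K_0)$. Hence $D(x)+D(-x)=2-2Q(x)\le0$. By (A), after relabelling and changing signs we may assume that $x_n\to x_0$.

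The normal cone of an intersection of two convex bodies with a common interior point is the sum of their normal cones [8, Corollary 23.8.1]. Therefore

$$dQ(x_n)=L_1^n+L_2^n,$$

where $L_1^n$ and $L_2^n$ are outer normals at $x_n$, possibly zero, of $\mathcal T(K_n)$ and $-\mathcal T(K_n)$.

These bodies contain a fixed ball about $0$, so $\|L_i^n\|\le\text{const}\cdot L_i^n(x_n)$. Since $L_1^n(x_n)+L_2^n(x_n)=2Q(x_n)$, the functionals are bounded. Their limit points are outer normals at $x_0$. By Step 2 and linear independence, $L_i^n\to L_i$.

Consequently there are affine functions $a_n\to0$ on $\mathbb R^4$ such that $\mathcal N+a_n$ has value $0$ and differential $L_2^n-L_1^n$ at $x_n$.

The map $x\mapsto(e_0(x),e_1(x))$ is a linear isomorphism. So $a_n$ is the sum of an affine function of $e_0$ and an affine function of $e_1$, both tending to $0$. The six vectors $\pm e_j(x_0)$ are distinct. Multiply the two affine functions by fixed smooth cutoffs, equal to $1$ near $e_0(x_0)$ and $e_1(x_0)$ respectively and with small supports, and extend the result to an odd function. Adding its edge sum to $\mathcal N$, we obtain edge sums $\mathcal N_n$ that converge to $\mathcal N$ in $C^2$ on compact sets and satisfy

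$$\mathcal N_n(x_n)=0,\qquad d\mathcal N_n(x_n)=L_2^n-L_1^n.$$

**Step 4: the inequality for $K_n$.** Put $D_n=Q(x_n)-Q+\mathcal N_n$. Then $D_n\to D$ in $C^2$ on compact sets, $D_n(x_n)=0$, and $dD_n(x_n)=-2L_1^n$.

By (B), the quadratic form $\frac12D''(x_0)+C\,L_1^2$ is positive definite for some $C>0$. Hence there is a ball $\mathcal B$ about $x_0$ on which $\frac12D_n''+C(L_1^n)^2$ is positive definite for all large $n$.

For $x\in\mathcal B\cap\mathcal T(K_n)$, put $s=-L_1^n(x-x_n)$. Then $s\ge0$, and Taylor's formula gives

$$D_n(x)\ge2s-Cs^2.$$

This is non-negative if $\mathcal B$ is small enough, independently of $n$.

The function $D_n(-x)$ has value $0$ and differential $-2L_2^n$ at $x_n$, so the same argument applies near $-x_0$. Relabelling deals with the other four zeros of $D$. Outside these six balls, (A) and compactness give $D_n>0$ on $\mathcal T^+(K_n)$ for large $n$.

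Thus $Q\le Q(x_n)+\mathcal N_n$ on $\mathcal T^+(K_n)$, and Lemma 10 applies. ∎

### 5.3. Proof of Theorem 2

By affine invariance, it suffices to verify the hypotheses of Proposition 11 for one copy of each disk. Expanding $\varphi_0=(c-b)\operatorname{Im}z^3+b\operatorname{Im}(z^4\bar z)$ gives

$$[\varphi_0](p,q)-\varphi_0(p)=4b|q|^2\operatorname{Im}p^3-\big(c-b+4b|p|^2+b|q|^2\big)\operatorname{Im}q^3.\tag{12}$$

Recall that $p\in K_0$ and $|q|\le|p|$ on $\mathcal T^+(K_0)$.

**The triangle.** Take the vertices $\sqrt3\,e^{i\pi/6}\omega^j$, and let $b=0$ and $c=2/(3\sqrt3)$. The points $\pm1$ lie in the relative interiors of sides. Moreover

$$g(z)=\prod_{j}\Big(1+\tfrac2{\sqrt3}\operatorname{Re}\big(e^{-i\pi/6}\omega^{-j}z\big)\Big),$$

and the three factors are non-negative on $K_0$. Since $c|q|\le c\sqrt3=2/3$, (12) gives (iii) with $\sigma=1/3$. In particular, (9) and Lemma 10 alone give a short proof of Januszewski's theorem.

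**The ovals.** Take $b=0$. For small $c$, the boundary of the oval is $C^2$-close to the unit circle, so the oval is smooth and convex. Conditions (i) and (ii) are clear, and (iii) follows from (12).

**The Reuleaux triangle.** Let $\rho=(\sqrt3+\sqrt{11})/4=1.26216\ldots$ and $s=1/(2\rho)$, so that $\rho-s=\sqrt3/2$. Let $K_0$ be the intersection of the three disks of radius $\sqrt3\rho$ centred at $w_j=\rho e^{i\pi/6}\omega^j$. The points $\pm1$ lie in the relative interiors of its arcs, which gives (i). Take

$$b=0.16,\qquad c=\frac2{3\sqrt{11}}=0.201007\ldots$$

*Condition (ii).* For $z\in K_0$, let $u=|z|^2-1$, so that $-1\le u\le\rho^2-1<0.6$. Let $X$ be the component of $z$ along the nearest of the three directions $-w_j$. Then

$$\tfrac12|z|\le X\le\tfrac{\sqrt3}2-su,\qquad\operatorname{Im}z^3=3X|z|^2-4X^3.$$

The upper bound on $X$ restates $|z-w_j|^2\le3\rho^2$. For fixed $|z|$, the cubic is decreasing in $X$ on $X\ge|z|/2$. Therefore

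$$\operatorname{Im}z^3\ge\tfrac{3\sqrt{11}}2\,u-(3s+6\sqrt3s^2)u^2+4s^3u^3.$$

Multiplying by $c+bu>0$ and subtracting $u$, we obtain

$$g(z)\ge u^2(a_0-a_1u+a_2u^2),$$

where $a_0=0.2292\ldots$, $a_1=0.4011\ldots$ and $a_2=0.0397\ldots$. The quadratic factor is decreasing on $[-1,0.6]$ and exceeds $0.002$ at $0.6$. This proves (ii).

*Condition (iii).* If $\operatorname{Im}p^3<0$, then $g(p)\ge0$ forces $|p|<1$. So $\operatorname{Im}p^3\ge-1$ in all cases.

The diameter of $K_0$ is $\sqrt3\rho$, so $|p-\omega^jq|\le\rho$ for every $j$. For some $j$, the angle between $p$ and $-\omega^jq$ is at most $\pi/3$. Hence

$$|p|^2+|p||q|+|q|^2\le\rho^2,\qquad |q|\le\rho/\sqrt3<0.73.$$

For $t=1+v\ge1$ we have

$$(t^2+t+1)^3-(4t^2+1)^2=t\,(2-v+5v^2+12v^3+8v^4+v^5)>0.$$

Taking $t=|p|/|q|$ when $q\neq0$, we get $|q|(4|p|^2+|q|^2)\le\rho^3<2.02$. Since $c-b<0.042$, (12) gives (iii) with

$$\sigma=1-0.64-0.042\cdot0.73-0.16\cdot2.02>0.006 .$$

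Finally, $|K_0|=\frac32(\pi-\sqrt3)\rho^2$ and $\rho^2=(7+\sqrt{33})/8$, which gives the stated density. ∎
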